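\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\PD{\operatorname{PD}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\M{\mathcal M}
\newcommand\cS{\mathcal S}

\begin{document}

\title{Symplectic surfaces in ruled $4$-manifolds \\ and a one-sided Moser argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hind and Ivrii: in a ruled symplectic
$4$-manifold, the symplectic surfaces that avoid a given symplectic section and
lie in a section class of positive area form a non-empty, weakly contractible
space. Inflation is replaced by the flow of a Moser vector field which is
singular along the given section and points away from it.
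\end{abstract}

\section{Introduction}

Can a symplectic surface be knotted inside a small neighborhood of another one?
Hind and Ivrii \cite{HI} showed that for homologous surfaces this does not
happen, even in families.

\begin{theorem}\label{local}
Let $U$ be a standard neighborhood of a connected symplectic surface $\Sigma$ in
a symplectic $4$-manifold. The symplectic surfaces in $U$ homologous to $\Sigma$
form a weakly contractible space.
\end{theorem}

\noindent
Standard neighborhoods and ruled manifolds are recalled in
section~\ref{s:ruled}. Theorem~\ref{local} follows from the main theorem of
\cite{HI}, and our purpose is to give a simpler proof of that theorem.

\begin{theorem}\label{main}
Let $(\bar X,\omega)$ be a ruled symplectic $4$-manifold and let $Z$ be a
symplectic surface homologous to a section. Let $B$ be the section class with
$B\cdot[Z]=0$, and assume $\omega(B)>0$. Then the space $\cS$ of symplectic
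surfaces of class $B$ disjoint from $Z$ is non-empty and weakly contractible.
\end{theorem}

\noindent
There is no restriction on the genus or the self-intersection of $Z$. Coffey
\cite{Coffey} had earlier proved contractibility for disk bundles of positive
degree over the sphere.

We keep the outline of \cite{HI}. Holomorphic spheres give a projection
$\pi:\bar X\to Z$ of which our surfaces are sections, and sections avoiding $Z$
are easily contracted through smooth ones. If $\sigma$ is an area form on $Z$, a
smooth section is symplectic for
\[
\omega_t=t\,\omega+(1-t)\,\pi^*\sigma
\]
when $t>0$ is small, as in Thurston's construction \cite{Thurston}. The
difficulty is to return from $\omega_t$ to $\omega$, because these forms are not
cohomologous. In \cite{HI} this is done by putting $\omega$ in normal form near
$Z$, straightening the fibers of $\pi$ to match the normal form, and correcting
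the class of $\omega_t$ by one of three inflation constructions, according to
the sign of $Z\cdot Z$.

We observe that the class need not be corrected. If $\sigma$ has total area
$\omega(B)$, then $\dot\omega_t$ is exact on $\bar X\setminus Z$, and Moser's
argument can be run there. The only danger is that the flow runs into $Z$. A
single identity, (\ref{repel}) below, shows that it moves away from $Z$. This
removes the normal form, the straightening and all three inflations. We also
replace the case-by-case analysis of cusp curves in \cite{HI} by one use of the
adjunction inequality.

Throughout, surfaces are closed, embedded, oriented and unparameterized, and a
surface is symplectic if the form is positive on it. Spaces of surfaces carry
the $C^\infty$ topology. Our families are smooth. This suffices for weak
contractibility, since being symplectic and avoiding $Z$ are open conditions and
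continuous families can be smoothed. The letter $D$ denotes a closed ball of any
dimension $k\ge0$; for $k=0$ it is a point and $\partial D=\emptyset$.

\section{Standard bundles and ruled $4$-manifolds}\label{s:ruled}

{\bf Standard bundles.}
Let $\mathrm{pr}:E\to\Sigma$ be a Hermitian line bundle over a connected surface
with an area form $\sigma$. Let $r$ be the norm, and let $\eta$ be the angular
$1$-form of a unitary connection whose curvature is a constant multiple of
$\sigma$. If $\mathrm{pr}^*\sigma+d(r^2\eta)$ is nondegenerate on $\{r<R\}$,
this set is called a standard disk bundle (see \cite{Biran}). Every connected
symplectic surface has arbitrarily small neighborhoods of this form, its
\emph{standard neighborhoods}.

A symplectic cut \cite{Lerman} at $r=R'<R$ compactifies $\{r<R'\}$, by adding a
symplectic section, to a \emph{standard sphere bundle}. Its fibers and its zero
section are symplectic. If $\deg E\le0$ then any $R$ is allowed, so the areas of
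the fiber and of the zero section can be any positive numbers.

\vskip5pt\noindent
{\bf Ruled manifolds.}
As in \cite{HI}, a ruled symplectic $4$-manifold is an oriented $S^2$-bundle
$\bar X$ over a connected surface of genus $g$, with a symplectic form $\omega$
such that $\omega^2>0$ and $\omega(F)>0$. Here $F$ is the class of a fiber. In
the situation of theorem~\ref{main} we put $A=[Z]$ and $d=A\cdot A$, so that
\[
B=A-dF,\qquad A\cdot F=B\cdot F=1,\qquad F\cdot F=A\cdot B=0,\qquad B\cdot B=-d.
\]
Put $n=|d|$, and let $N$ be whichever of $A$, $B$ has square $-n$. Then $N$, $F$
is a basis of $H_2(\bar X;\Z)$ and $\omega(N)>0$.

The definition does not require the fibers to be symplectic, so we record the
following known fact. It is evident for standard sphere bundles. In general it
comes from the classification of ruled manifolds, which is also assumed in
\cite{HI} and which we use nowhere else.

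\begin{lemma}\label{spheres}
The class $F$ is represented by a symplectic sphere, and if $g=0$ so is $N$. In
particular $c_1(F)=2$, and $c_1(N)=2-n$ if $g=0$.
\end{lemma}

\begin{proof}
Cohomologous symplectic forms on $\bar X$ are diffeomorphic \cite{LM}. Hence
$(\bar X,\omega)$ is symplectomorphic to a standard sphere bundle of degree $-n$
whose fibers have area $\omega(F)$. If $g=n=0$ this is a product of two spheres.
Its factors represent the only primitive classes of square zero and positive
area, namely $F$ and $N$.

Otherwise let $pN+qF$ be the class of its fiber. If $p\ne0$, then $g=0$ because
the class is spherical, and $2q=np$ because its square is zero. So $p$ and $q$
are nonzero integers of the same sign, and the area cannot be $\omega(F)$. Thus
$p=0$, the fiber has class $F$, and the zero section has class $N$.
\end{proof}

\noindent
{\bf Inflation and its substitute.}
Inflation changes the class of a symplectic form by adding a suitable Thom form
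of a symplectic surface. It was developed by Lalonde and McDuff (see \cite{LM})
and extended to negative self-intersection in \cite{LU, Buse}. The recent
account \cite{CPP}, like \cite{HI}, constructs cut-off functions in a normal
form and treats the three signs of the self-intersection separately.

Our substitute is modeled on a familiar property of polarizations. If $[\omega]$
is a positive multiple of $\PD[Z]$, then $\omega$ has a primitive with a pole
along $Z$, and the contracting Liouville flow moves away from $Z$; see Biran
\cite{Biran}, Opshtein \cite{Opshtein} and Giroux \cite{Giroux}. We construct
such a primitive from a line bundle, as in \cite{Giroux}, but for $\dot\omega_t$
in place of $\omega$. Related embeddings of divisor complements in K\"ahler
manifolds appear in \cite[\S13]{Pieloch}.

Section~\ref{s:fol} constructs the holomorphic foliations and
section~\ref{s:moser} the flow. The two are combined in section~\ref{s:proof}.

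\section{Foliations by holomorphic spheres}\label{s:fol}

We use four standard facts about an $\omega$-tame almost complex structure $J$
on a closed symplectic $4$-manifold; see \cite{Gromov}, \cite{HLS} and
\cite[\S\S2.6, 3.3, 5.3]{MS}.
\begin{itemize}
\item \emph{Positivity of intersections.} Two distinct connected simple
$J$-curves meet in finitely many points. Each contributes at least $1$ to the
intersection number, with equality exactly when it is transverse.
\item \emph{Adjunction.} A simple $J$-sphere of class $C$ satisfies
$C\cdot C-c_1(C)+2\ge0$, with equality exactly when it is embedded.
\item \emph{Automatic transversality.} An embedded $J$-sphere of square zero is
Fredholm regular. Its infinitesimal normal deformations form a $2$-dimensional
space, and the nonzero ones vanish nowhere.
\item \emph{Compactness.} If $J_i\to J$, a sequence of $J_i$-spheres of class
$C$ has a subsequence converging, after reparameterization, to a $J$-sphere,
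unless $C$ is a sum of two or more classes of nonconstant $J$-spheres.
\end{itemize}

The next proposition is the fibration argument of Gromov and McDuff
\cite{Gromov, McDuff}. The adjunction computation in its proof is the usual one
for rational ruled surfaces (compare \cite{AM}). The surface $Z$ plays no role
here.

\begin{proposition}\label{foliation}
If $g=n=0$, assume that $\omega(F)\le\omega(N)$. Let $J_\mu$, $\mu\in D$, be a
family of tame almost complex structures on $\bar X$, and let $\M$ be the space
of pairs $(\mu,C)$ with $C$ an unparameterized $J_\mu$-sphere of class $F$. Then
$\M\to D$ is a smooth bundle of closed surfaces, and there is a smooth
$S^2$-bundle $P:D\times\bar X\to\M$ whose fiber over $(\mu,C)$ is
$\{\mu\}\times C$.
\end{proposition}

\begin{proof}
Let $J$ be tame and let $pN+qF$ be the class of a nonconstant $J$-sphere. We
claim that $p\ge0$, and we may assume that the sphere is simple. If $g>0$ then
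$p=0$, since $p$ is the degree of the projection of the sphere to the base.
Suppose that $g=0$ and $p<0$. Positivity of area gives $q\ge1$, while adjunction
reads
\[
(p-1)(2q-2-np)\ge0 .
\]
Hence $0\le 2q-2\le np\le0$, so $q=1$ and $n=0$. The area of the sphere is then
$\omega(F)-|p|\,\omega(N)\le0$, which is absurd.

If $F$ is a sum of classes of nonconstant $J$-spheres, the claim forces $p=0$ in
every term. So every term is a positive multiple of $F$, and there is only one.
Therefore $\M$ is compact. Its spheres are simple because $F$ is primitive,
embedded by adjunction, and hence regular. Thus $\M\to D$ is a proper submersion
with $2$-dimensional fibers, and so is a bundle. To see that it is non-empty,
apply the same conclusion to a path from $J_\mu$ to a tame structure for which
the sphere of class $F$ in lemma~\ref{spheres} is holomorphic.

The triples $(\mu,C,x)$ with $x\in C$ form an $S^2$-bundle over $\M$. The map
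$(\mu,C,x)\mapsto(\mu,x)$ is injective by positivity of intersections, and is a
local diffeomorphism by automatic transversality. Its domain is compact and
non-empty, so it is a diffeomorphism onto $D\times\bar X$.
\end{proof}

\section{A one-sided Moser argument}\label{s:moser}

\begin{proposition}\label{moser}
Let $Z$ be a surface in a closed oriented $4$-manifold $M$. Let $\omega_t$,
$t\in(0,1]$, be a family of symplectic forms with
\[
\omega_t^2>0,\qquad \omega_t|_Z>0,\qquad [\dot\omega_t]=c\,\PD[Z]
\quad\text{for a constant }c>0 .
\]
Then there is a family of embeddings $\phi_s:M\setminus Z\to M\setminus Z$,
$s\in(0,1]$, with $\phi_s^*\omega_1=\omega_s$ and $\phi_1=\mathrm{id}$. If the
forms depend smoothly on further parameters, so do the embeddings.
\end{proposition}

\begin{proof}
Take a Hermitian line bundle over $M$ with a section $u$ whose transverse,
oriented zero set is $Z$, and choose a unitary connection $\nabla$. Put
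$\rho=|u|^2$, and on $M\setminus Z$ put $\alpha=\operatorname{Im}(\nabla u/u)$.
In a local unitary frame we have $u=x+iy=\sqrt\rho\,e^{i\theta}$ and
$\nabla=d+ia$ with $a$ smooth and real, so that $\alpha=d\theta+a$. Hence
$-\frac1{2\pi}d\alpha$ extends over $M$ as the Chern form, which represents
$\PD[Z]$. It follows that
\[
\dot\omega_t+\tfrac c{2\pi}\,d\alpha=d\beta_t
\]
for smooth $1$-forms $\beta_t$ on $M$. We take $\beta_t$ coexact for a fixed
metric, so that it is smooth in $t$ and in any parameters. On $M\setminus Z$
define a $1$-form $\lambda_t$ and a vector field $V_t$ by
\[
\iota_{V_t}\omega_t=\lambda_t=\tfrac c{2\pi}\,\alpha-\beta_t .
\]
Then $\dot\omega_t+\mathcal L_{V_t}\omega_t=\dot\omega_t+d\lambda_t=0$. So the
flow $\phi_s$ of $V_t$ from time $s$ to time $1$ has all the required
properties, provided that it is defined on the whole of $M\setminus Z$.

Contract the identity $d\rho\wedge\omega_t^2=0$ with $V_t$, and use
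$d\rho\wedge d\theta=2\,dx\wedge dy$. Near any point of $Z$ this gives
\begin{equation}\label{repel}
d\rho(V_t)\,\omega_t^2
=2\,d\rho\wedge\lambda_t\wedge\omega_t
=\tfrac{2c}{\pi}\,dx\wedge dy\wedge\omega_t
+d\rho\wedge\bigl(\tfrac c\pi a-2\beta_t\bigr)\wedge\omega_t .
\end{equation}
The right-hand side is smooth across $Z$. Along $Z$ its second term vanishes,
because $d\rho=0$ there. Its first term is positive along $Z$, because $(x,y)$
are positively oriented normal coordinates and $\omega_t|_Z>0$.

By compactness there is therefore $\delta>0$ such that $d\rho(V_t)>0$ whenever
$0<\rho\le\delta$ and $s\le t\le1$. A trajectory that starts at a point $z$ at
time $s$ stays in the compact subset $\{\rho\ge\min(\delta,\rho(z))\}$ of
$M\setminus Z$, and so it exists up to time $1$.
\end{proof}

\section{Contracting families of surfaces}\label{s:proof}

\begin{proof}[Proof of theorem~\ref{main}]
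We must extend a given family $\Sigma_\mu\in\cS$, $\mu\in\partial D$, over $D$.
The case $\dim D=0$ is the assertion that $\cS$ is non-empty.

Choose metrics on $\bar X$, depending smoothly on $\mu\in D$, for which the
tangent planes of $Z$, and those of $\Sigma_\mu$ when $\mu\in\partial D$, are
orthogonal to their symplectic complements. A partition of unity provides them,
since the condition is convex and $\Sigma_\mu\cap Z=\emptyset$. Polar
decomposition turns these metrics into $\omega$-compatible structures $J_\mu$
for which $Z$ is holomorphic, and $\Sigma_\mu$ is too when $\mu\in\partial D$.

We postpone the case $g=d=0$, $\omega(F)>\omega(A)$ to the end. In all other
cases proposition~\ref{foliation} applies.

\vskip5pt\noindent
{\bf A smooth extension.}
Since $F\cdot A=1$ and $F\cdot F=0$, a $J_\mu$-sphere of class $F$ is not a
component of $Z$, and it meets $Z$ once and transversely. So $P$ identifies
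$D\times Z$ with $\M$, and we may write $P(\mu,x)=(\mu,\pi_\mu(x))$, where
$\pi_\mu:\bar X\to Z$ is the identity on $Z$. In the same way $F\cdot B=1$ shows
that the surfaces $\Sigma_\mu$ form a section over $\partial D\times Z$ of the
bundle
\[
P:D\times(\bar X\setminus Z)\longrightarrow D\times Z .
\]
The fiber of this bundle is $\R^2$, so the section extends smoothly over
$D\times Z$. We obtain sections $\Sigma_\mu\subset\bar X\setminus Z$ of
$\pi_\mu$ for all $\mu\in D$, and we orient them by $\pi_\mu$.

The kernel of $d\pi_\mu$ is $J_\mu$-invariant, so $T\bar X/\ker d\pi_\mu$ is a
complex line bundle. Its isomorphism with $\pi_\mu^*TZ$ preserves orientation
along $Z$, hence everywhere. In particular $[\Sigma_\mu]\cdot F=1$. As
$[\Sigma_\mu]\cdot A=0$, we have $[\Sigma_\mu]=B$.

\vskip5pt\noindent
{\bf Making the extension symplectic.}
Since $\omega(B)>0$, there is a positive area form $\sigma$ on $Z$ of total area
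$\omega(B)$. Put
\[
\omega_{\mu,t}=t\,\omega+(1-t)\,\pi_\mu^*\sigma,\qquad 0<t\le1 .
\]
By the preceding paragraph $\pi_\mu^*\sigma(v,J_\mu v)\ge0$ for every vector
$v$. So $\omega_{\mu,t}$ tames $J_\mu$. It is therefore symplectic, induces the
given orientation, and is positive on $Z$. Moreover
\[
[\dot\omega_{\mu,t}]=[\omega-\pi_\mu^*\sigma]=\omega(F)\,\PD[Z],
\]
because both sides take the value $\omega(F)$ on $F$ and $0$ on $B$.
Proposition~\ref{moser} gives a family of embeddings $\phi_{\mu,s}$ of
$\bar X\setminus Z$ into itself with $\phi_{\mu,s}^*\omega=\omega_{\mu,s}$ and
$\phi_{\mu,1}=\mathrm{id}$.

The form $\pi_\mu^*\sigma$ is positive on $\Sigma_\mu$. By compactness there is
$\epsilon\in(0,1)$ such that $\omega_{\mu,\epsilon}$ is positive on $\Sigma_\mu$
for all $\mu$. For $\mu$ in a neighborhood $W$ of $\partial D$ the form $\omega$
is also positive on $\Sigma_\mu$, and hence so is every $\omega_{\mu,t}$. Choose
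a smooth function $s:D\to[\epsilon,1]$ equal to $1$ on $\partial D$ and to
$\epsilon$ outside $W$. Then $\Sigma_\mu$ is $\omega_{\mu,s(\mu)}$-symplectic
for all $\mu$, so the surfaces
\[
\phi_{\mu,s(\mu)}(\Sigma_\mu)\subset\bar X\setminus Z,\qquad\mu\in D,
\]
are $\omega$-symplectic. Each is isotopic to $\Sigma_\mu$, hence of class $B$,
and equals $\Sigma_\mu$ if $\mu\in\partial D$. This is the required extension.

\vskip5pt\noindent
{\bf The case $g=d=0$, $\omega(F)>\omega(A)$.}
Here $\bar X=S^2\times S^2$ and $A=B=N$. Following \cite{HI}, we use the other
ruling, that is, we apply proposition~\ref{foliation} with $F$ and $N$
exchanged. The $J_\mu$-spheres of class $A$ then foliate $\bar X$. The fibers of
$\M\to D$ are $2$-spheres, because $\bar X$ is connected and simply connected.

A leaf that meets $Z$ is a component of $Z$, since $A\cdot A=0$, and it is all
of $Z$, since the areas agree. Likewise $\Sigma_\mu$ is a leaf for
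$\mu\in\partial D$. Removing the section $\mu\mapsto(\mu,Z)$ from $\M$ leaves an
$\R^2$-bundle over $D$, and its section $\mu\mapsto(\mu,\Sigma_\mu)$ extends
from $\partial D$ to $D$. The values of the extension are leaves other than $Z$,
so they belong to $\cS$.
\end{proof}

The local statement is deduced as in \cite{HI}.

\begin{proof}[Proof of theorem~\ref{local}]
Write $U=\{r<R\}$. A family parameterized by $\partial D$ lies in
$U'=\{r<R'\}$ for some $R'<R$. Its members have the same area as $\Sigma$, so
they are homologous to $\Sigma$ in $U'$. The symplectic cut identifies $U'$ with
the complement of a symplectic section $Z$ in a standard sphere bundle, and
$B=[\Sigma]$ has positive area. By theorem~\ref{main} the family extends over
$D$ inside $U'$.
\end{proof}

\end{document}
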